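\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\disc}{disc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{abstract}
Couveignes and Lercier proved that, over a large finite field of cardinality $q$ prime to $6$, cube roots parameterize a proportion at least $1/480+o(1)$ of the curves of genus~2. We replace $1/480$ by $5/8$ when $q\equiv2\pmod3$ and by $27/40$ when $q\equiv1\pmod3$. We also prove that cube roots and two fifth roots parameterize every curve of genus~2, as soon as $q$ is large and prime to $30$. Both results come from the fact that two curves with the same $3$-torsion are joined by a chain of resolvents.
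\end{abstract}

\title{Chains of resolvents and parameterizations of genus 2 curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A parameterization by radicals expresses a point on a curve in terms of one free parameter, using field operations and root extractions. Over $\FF_q$, a root of degree prime to $q-1$ is computed by one exponentiation. So a parameterization that only involves such roots yields a deterministic encoding of $\FF_q$ into the curve. Square roots are excluded, and in genus~2 this is the source of all the difficulty.

Icart \cite{Icart} parameterized elliptic curves with one cube root. Kammerer, Lercier and Renault \cite{KLR} treated families of genus~2 curves of dimension~2. Couveignes and Lercier \cite{CL} were the first to reach a positive proportion of these curves. They handle a curve having two rational points whose difference has order~$3$, and they deduce that a proportion at least $1/480+o(1)$ of the genus~2 curves over $\FF_q$ can be parameterized by $3$-radicals when $q$ is prime to $6$. We know of no later improvement of this bound. The recent encodings of Fadavi and Jao \cite{FJ} also use maps of degree three, but they rest on a quadratic character and require a special point on the curve. At the end of \cite{CL} it is asked whether composing constructions with cube roots and fifth roots reaches all genus~2 curves when $q$ is large and prime to $30$.

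Let $B/\FF_q$ be a curve of genus~2, and let $\chi_B(T)$ be the characteristic polynomial of the Frobenius endomorphism of its Jacobian $J_B$. Consider the condition
\begin{equation}\tag{$*$}\label{cond}
\chi_B \bmod 3\ \text{ has a root in $\FF_3$, or is of the form }\ (T^2-aT+q)^2 .
\end{equation}
We prove that there is an absolute constant $q_0$ such that the following holds for $q\ge q_0$.
\begin{itemize}
\item If $q$ is prime to $6$, every curve satisfying \eqref{cond} can be parameterized by $3$-radicals. Up to $O(q^{-1/2})$, these curves make up a proportion $5/8$ of all genus~2 curves if $q\equiv2\pmod3$, and $27/40$ if $q\equiv1\pmod 3$ (Theorem~\ref{th:three}).
\item If $q$ is prime to $30$, \emph{every} curve of genus~2 can be parameterized by $\{3,5\}$-radicals (Theorem~\ref{th:all}).
\end{itemize}
The second statement reaches the goal set in \cite{CL}, although our fifth roots come from a cover of degree $25$ and not from the dihedral covers of degree $5$ considered there. We do not know whether fifth roots can be avoided altogether. We do show that \eqref{cond} is exactly the range of the Tartaglia--Cardan construction, iterated among curves of genus at most~$2$.

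The starting point is a remark in \cite[\S5.2]{CL}. A general point $P$ on $B$ defines a map of degree three with a triple pole at $P$. Its resolvent $B_P$ is a curve of genus~2, and a parameterization of $B_P$ gives one of $B$. Couveignes and Lercier observed that $B$ and $B_P$ have the same $3$-torsion. A proof can be found in work of Spencer \cite{Spencer}. We show that the $3$-torsion is the only invariant of this construction: over a large finite field, two curves with the same symplectic $3$-torsion are joined by a chain of resolvents (Theorem~\ref{th:chain}). It then suffices to parameterize one curve for each conjugacy class of Frobenius modulo~$3$. The way we use chains is close in spirit to the work of Koll\'ar \cite{Kollar} and Koll\'ar and Szab\'o \cite{KSz} on rationally connected varieties.

Section~\ref{sec:gen} collects definitions and standard facts. Section~\ref{sec:res} studies the correspondence $B\mapsto B_P$, and Section~\ref{sec:chains} studies its iterates. Section~\ref{sec:three} deals with cube roots and Section~\ref{sec:five} with fifth roots.

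\section{Definitions and generalities}\label{sec:gen}

Throughout, $K$ is a perfect field and $k$ an algebraically closed field, both of characteristic different from $2$ and $3$. Curves are smooth, projective and absolutely integral, and are often given by affine equations. The hyperelliptic involution of a genus~2 curve is called $\sigma$.

\subsection{Parameterizations}

We use the definitions of \cite[\S2]{CL}. Let $S$ be a set of odd primes that are invertible in $K$. A map of curves is $S$-\emph{radical} if it has degree $l\in S$ and the extension of function fields is generated by an $l$-th root. It is $S$-\emph{multiradical} if it is a composite of such maps. An $S$-\emph{parameterization} of $C$ consists of a curve $D$, an $S$-multiradical map $\rho:D\to\PP^1$, and a non-constant map $\pi:D\to C$, all defined over $K$. We call it \emph{dyadic} if $\deg\pi$ is a power of $2$.

Suppose that $C$ has a dyadic parameterization and that $A\to C$ is $S$-multiradical. The fields $\bar K(A)$ and $\bar K(D)$ have coprime degrees over $\bar K(C)$, so they are linearly disjoint. Hence the normalization of $A\times_CD$ is absolutely integral. It is $S$-multiradical over $D$ and has degree $\deg\pi$ over $A$. This gives the following form of a remark in \cite[\S2.7]{CL}.

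\begin{lemma}\label{lem:lift}
Let $A\to C$ be $S$-multiradical and let $A\to B$ have degree a power of $2$. If $C$ has a dyadic $S$-parameterization, then so does $B$.
\end{lemma}

\subsection{Curves of genus 0 and 1}

Over a finite field, such a curve is $\PP^1$ or has an equation $y^2=x^3+ax+b$. If $a=0$, the function $y$ is a $3$-radical map to $\PP^1$, and we take $\pi$ to be the identity. If $a\neq0$, we use Icart's formulae
\[
v=\frac{3a-u^4}{6u},\qquad w^3=v^2-b-\frac{u^6}{27},\qquad x=w+\frac{u^2}3,\qquad y=ux+v.
\]
The radicand has a double pole at $u=0$, so it defines an absolutely integral curve $D$. On $D$ the function $x$ has four double poles, one above $u=0$ and three above $u=\infty$. So $\deg \pi=4$.

\begin{lemma}\label{lem:g1}
Over a finite field of characteristic at least $5$, every curve of genus at most $1$ has a dyadic $\{3\}$-parameterization.
\end{lemma}

\subsection{Resolvents}\label{sec:cardan}

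Let $B\to E$ be a map of degree $3$ that is not geometrically cyclic, and let $\Delta\in K(E)$ be the discriminant of a cubic equation for it. Its \emph{resolvent} is the curve $C$ with function field $K(E)(\sqrt{-3\Delta})$. The double cover $C\to E$ is branched exactly at the simple branch points of $B\to E$.

Let $A$ be the normalization of $B\times_EC$. A general point of $A$ is a bijection between a fiber of $B\to E$ and $\mu_3$. So $\mu_3\rtimes\mu_2$ acts on $A$, with $B=A/\mu_2$ and $C=A/\mu_3$. The map $A\to C$ is branched exactly above the total branch points of $B\to E$, and it is $3$-radical by the Tartaglia--Cardan formulae \cite[\S\S2.6--2.8]{CL}. By Lemma~\ref{lem:lift}, if $3\in S$, a dyadic $S$-parameterization of the resolvent gives one of $B$.

\subsection{Level structures}\label{sec:level}

The group $J_B[3]$ carries the Weil pairing $e_B$, with values in $\mu_3$. An isomorphism is \emph{symplectic} if it respects the pairings. Let $\zeta$ be a primitive cube root of unity. We call $\cX$ the fine moduli scheme over $\ZZ[1/6,\zeta]$ of pairs $(B,\varphi)$, where $B$ has genus~2 and $\varphi:\FF_3^4\to J_B[3]$ is a symplectic isomorphism. It is smooth and quasi-projective, and its geometric fibers are irreducible of dimension~$3$ \cite[\S5]{DM}. The space of separable binary sextics $f$ with a level structure on $y^2=f$ is geometrically irreducible too, since it is a bundle over $\cX$ with fiber $\GL_2/\mu_3$.

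Ordering the Weierstrass points defines an $S_6$-torsor $\cX'\to\cX$. There is an $S_6$-equivariant finite \'etale map from $\cX'$ to the moduli space $M_{0,6}$ of six ordered points on a line.

We shall use the Picard--Lefschetz formula in the following form. Suppose that a family of genus~2 curves over $k[[r]]$ has an irreducible special fiber with a single node, of local equation $uv=r^n$. Then inertia acts on the $3$-torsion through the $n$-th power of a non-trivial transvection.

\subsection{Rational points}

We need a version of the Lang--Weil estimate that is uniform in the characteristic and in twists. Fix a morphism of quasi-projective schemes over $\ZZ[1/6]$. By Noetherian induction on the base, the irreducible components of its geometric fibers are geometric fibers of finitely many other such morphisms \cite[9.7.8]{EGA}. By constructibility, the sum of their $2$-adic Betti numbers with compact support is bounded by a constant $\beta$. By the trace formula and Deligne's bound \cite[3.3.4]{Del}, any $\FF_q$-form of a component of dimension $d$ has at least $q^d-\beta q^{d-1/2}$ points.

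\begin{lemma}\label{lem:LW}
Given a morphism of quasi-projective schemes over $\ZZ[1/6]$, there is a $q_0$ with the following property. If $q\geq q_0$ and a variety over $\FF_q$ becomes isomorphic over $\bar\FF_q$ to an irreducible component of a geometric fiber, then it has an $\FF_q$-point.
\end{lemma}

\section{Resolvents of genus 2}\label{sec:res}

Let $B$ be a curve of genus~2 and $P$ a point that is not a Weierstrass point. There is a function $z$ with polar divisor $3P$, unique up to $z\mapsto az+b$. We say that $P$ is \emph{good} if $z$ has no other point of total ramification. Then $z$ has six simple branch points, and its resolvent $B_P$ has genus~2. All but finitely many points are good. Indeed, a second point $Q$ of total ramification makes $P-Q$ a class of order~$3$, and a non-zero class can be written as $P-Q$ in at most two ways.

In this section we work over $k$ unless otherwise stated.

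\subsection{The 3-torsion}

We construct a symplectic isomorphism from $J_B[3]$ to $J_C[3]$, where $C=B_P$. The map is the one used in \cite{Spencer}. We need to keep track of the pairing and of the role of $\zeta$.

Let $\pi_B:A\to B$ and $\pi_C:A\to C$ be as in Section~\ref{sec:cardan}. Let $\gamma$ be the automorphism of $J_A$ induced by $\zeta\in\mu_3$, and set $\delta=\gamma-\gamma^2$. The adjoint of $\delta$ for the Weil pairing is $-\delta$, and
\[
\delta^2=(1+\gamma+\gamma^2)-3=\pi_C^*\pi_{C*}-3.
\]
The maps $\pi_{B*}\pi_C^*$ and $\pi_{C*}\pi_B^*$ are zero, because they factor through the Jacobian of $\PP^1$.

The cover $\pi_C$ is ramified at two points $Q_1$ and $Q_2$, so $\pi_C^*$ is injective. Its image is $\ker\delta=\ker(1-\gamma)$. Indeed, by Hilbert's Theorem~90 an invariant class contains an invariant divisor. An invariant divisor of degree $0$ is a pull-back plus a multiple of $Q_1-Q_2$. And the divisor of a Kummer generator shows that the class of $Q_1-Q_2$ is a pull-back.

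For $x\in J_B[3]$ we have $\delta^2\pi_B^*x=0$. So there is a unique $\theta(x)\in J_C[3]$ such that
\[
\pi_C^*\theta(x)=\delta\pi_B^*x.
\]
Let $y\in J_B[3]$. By duality $\pi_{C*}$ is surjective on $3$-torsion, so $\theta(y)=\pi_{C*}w$ for some $w\in J_A[3]$. Then $\delta^2w=\delta\pi_B^*y$, so $\delta w-\pi_B^*y$ lies in $\pi_C^*J_C$. Applying $\pi_{B*}$ gives $\pi_{B*}\delta w=2y=-y$. Therefore
\[
e_C(\theta x,\theta y)=e_A(\delta\pi_B^*x,w)=e_B(x,-\pi_{B*}\delta w)=e_B(x,y).
\]
Replacing $\zeta$ by $\zeta^{-1}$ changes the sign of $\theta$. We have proved the following.

\begin{lemma}\label{lem:theta}
The map $\theta:J_B[3]\to J_{B_P}[3]$ is a symplectic isomorphism. If $B$ and $P$ are defined over $\FF_q$, it commutes with Frobenius when $q\equiv1\pmod3$ and anticommutes with it when $q\equiv2\pmod3$.
\end{lemma}

\subsection{Equations}\label{sec:eq}

We describe how the branch points of $z$ move. Let $\cF\subset\Aff^8$ be the space of polynomials
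\[
F=z^2+b(x)z+c(x),\qquad \deg b\le 3,\quad \deg c\le3,
\]
such that $b^2-4c$ is separable of degree $6$. The equation $F=0$ defines a smooth curve $B_F$ of genus~2 in $\PP^1\times\PP^1$, on which $z$ has a triple pole $P_F=(\infty,\infty)$. Every pair $(B,P)$ with $P$ not a Weierstrass point is of this form: take for $x$ a function with poles at $P$ and $\sigma(P)$.

Let $\Delta_F(z)$ be the discriminant of $F$ as a cubic in $x$. It has degree $6$ and leading coefficient $-27b_3^2$, where $b_3\neq0$ is the leading coefficient of $b$. Let $\Aff^6$ be the space of monic sextics, $\Sigma$ the discriminant hypersurface, which is irreducible, and $\cM=\Aff^6-\Sigma$. We define
\[
\Phi:\cF\to\Aff^6,\qquad F\mapsto \Delta_F/(-27b_3^2).
\]
The point $P_F$ is good exactly when $\Phi(F)\in\cM$, and then the resolvent is $v^2=\Phi(F)(z)$.

Fix $F\in\cF$ and let $Z$ be the part of the ramification divisor of $z$ away from $P_F$. It has degree $6$. The tangent space to $\cF$ consists of the forms of degree $3$ in $x$ and $1$ in $z$. They restrict injectively to $B_F$, so they give all eight sections of a line bundle $L$ of degree $9$. Since $L(-Z)$ has degree $3$, it is non-special. Hence
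\begin{equation}\label{eq:surj}
T_F\cF\longrightarrow H^0(Z,L|_Z)\quad\text{is surjective.}
\end{equation}

Center the coordinates at a point of $Z$. By Weierstrass preparation and a translation of $x$, the deformations of $F$ in $\cF$ take the form
\[
\text{unit}\cdot(x^2+p(z))\qquad\text{or}\qquad\text{unit}\cdot(x^3+r(z)x+p(z)),
\]
according to the ramification index. The series $p$ has a simple zero $z_i$, because $B_F$ is smooth. In the second case set $a_i=r(z_i)$. At this point $\cO_Z$ is $k$ or $k[x]/x^2$, and a tangent vector restricts to $\dot p(0)$ or $\dot r(0)x+\dot p(0)$, up to a unit. So \eqref{eq:surj} says that the six functions $z_i$, $a_i$ attached to the points of $Z$ are part of a system of formal coordinates on $\cF$.

A simple ramification point contributes the factor $z-z_i$ to $\Phi$. A total one contributes the Weierstrass polynomial of $4r^3+27p^2$. With $z'=z-z_i$, this series is $4a_i^3+O(a_i^2)z'+\text{unit}\cdot z'^2$. Its Weierstrass polynomial is thus a quadratic whose discriminant is $a_i^3$ times a unit, and the sum of whose roots is $2z_i$ modulo $a_i^2$.

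We apply this last computation to $F_0=(z-1)x^3+z(z+1)$. It belongs to $\cF$, since $b^2-4c=x^6+6x^3+1$, and it is totally ramified above $z=0$, $1$ and $-1$.

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is smooth on $\Phi^{-1}(\cM)$. In suitable formal coordinates at $F_0$ and $\Phi(F_0)$, it is
\[
(u_1,\dots,u_8)\mapsto(u_1^3,u_2^3,u_3^3,u_4,u_5,u_6),
\]
and $\Sigma$ is the union of the first three coordinate hyperplanes.
\end{lemma}

\subsection{The correspondence}

Let $\cR$ be the open subscheme of the universal curve over $\cX$ consisting of triples $(B,\varphi,P)$ with $P$ good. All covers involved are tame, so $A$, $B_P$ and $\theta$ can be formed in families. We obtain two morphisms $s,t:\cR\to\cX$,
\[
s(B,\varphi,P)=(B,\varphi),\qquad t(B,\varphi,P)=(B_P,\theta\circ\varphi).
\]
Clearly $s$ is smooth and its fibers are irreducible curves. We prove that the same holds for $t$.

The space $\Phi^{-1}(\cM)$, with level structures added, maps onto $\cR$. The composite of this map with $t$ is smooth, by Lemma~\ref{lem:Phi} and because the family of monic sextics is versal. So $t$ is smooth.

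Now fix $(C,\psi)\in\cX(k)$. Let $\Gamma$ be the curve of pairs $(Q,[D])$, where $Q\in C$ is not a Weierstrass point and $3D\sim Q-\sigma(Q)$. If $W$ is a Weierstrass point, then $Q-\sigma(Q)\sim2(Q-W)$. So $\Gamma$ is isomorphic to an open subset of the pull-back of $[3]:J_C\to J_C$ by the Abel--Jacobi map. It is therefore irreducible \cite[Proposition 9.1]{Milne}.

Given a point of $\Gamma$, let $g$ have divisor $Q-\sigma(Q)-3D$, and define $A$ by $w^3=g$. We have $g\cdot\sigma(g)=h^3$ for some function $h$ on the line $C/\sigma$. So $\sigma$ lifts to the involution $w\mapsto h/w$ of $A$. The three possible lifts are conjugate under $\mu_3$. The quotient $B$ of $A$ by one of them is a triple cover of the line. It is simply branched at the six branch points of $C$ and totally branched at the image of $Q$. So $B$ has genus~2 and a good point $P$ with $B_P=C$. We give it the level structure $\theta^{-1}\circ\psi$. This defines a morphism from $\Gamma$ to $t^{-1}(C,\psi)$. It is surjective: for any point of the fiber, $A\to C$ is branched at two conjugate points, so its Kummer radicand has a divisor of the above form.

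\begin{lemma}\label{lem:st}
The maps $s$ and $t$ are smooth and surjective, and their geometric fibers are irreducible curves.
\end{lemma}

\subsection{Near a Weierstrass point}\label{sec:weier}

We show that $B_P$ tends to $B$ when $P$ tends to a Weierstrass point $W$, and we compute the first order term.

Let $x_0$ be a function of degree~$2$ vanishing at $W$. Let $P\in B(k[[\varepsilon]])$ be the generic point of the formal neighborhood of $W$, and set $x=1/(x_0-x_0(P))$. After scaling $y$ and choosing $\varepsilon$ suitably, $B$ has equation
\[
y^2=f(x)=\eta x^6+x^5+f_4x^4+\dots+f_0,\qquad \eta=\varepsilon^2,\quad f_i\in k[[\eta]],
\]
and $P$ lies at infinity. The roots $x_1,\dots,x_5$ of $f$ are in $k[[\eta]]$ and are distinct modulo $\eta$. The last one satisfies $1/x_6\equiv-\eta \pmod{\eta^2}$. Set
\[
H=8\eta^2x^3+4\eta x^2+(4\eta f_4-1)x+z,\qquad F=H^2-64\eta^3f.
\]
The terms in $x^6$, $x^5$ and $x^4$ cancel. So $F$ is a point of $\cF$ over $k((\varepsilon))$ with $b_3=16\eta^2$, and it describes $(B,P)$.

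We compute $\Delta_F$ in the ring $\Lambda=k[z][[\eta]]$. Modulo $\eta$ we have $H\equiv z-x$ and $F\equiv(z-x)^2$. By Hensel's lemma, $H$ has a root $\xi\in\Lambda$ congruent to $z$, and $F$ is the product of a monic quadratic $G$ and a linear factor congruent to $1$. The algebra $\Lambda[x]/G$ has basis $1,H$, and $x-\xi$ is a multiple of $H$ there. So the relation $H^2=64\eta^3f(x)$ reads
\[
H^2=64\eta^3\bigl(f(\xi)+O(\eta^3)\bigr)+O(\eta^3)H,
\]
where $O(\eta^n)$ stands for an element of $\eta^n\Lambda$. Taking discriminants,
\[
\frac{\Delta_F}{256\eta^3}=\bigl(1+O(\eta)\bigr)\bigl(f(\xi)+O(\eta^3)\bigr).
\]
This sextic in $z$ has five roots $z_i\in k[[\eta]]$, and $\xi(z_i)\equiv x_i\pmod{\eta^3}$. Hence
\[
z_i\equiv x_i-4\eta(x_i^2+f_4x_i)\pmod{\eta^2},\qquad 1\le i\le5.
\]
Its leading coefficient is $-27b_3^2/(256\eta^3)=-27\eta$, and the next one is $1$ modulo $\eta$. So the last root satisfies $1/z_6\equiv27\eta\pmod{\eta^2}$. Now the homography $m(x)=(1-4\eta f_4)x/(1+4\eta x)$ satisfies, modulo $\eta^2$,
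\[
m(x_i)\equiv z_i\quad(1\le i\le5),\qquad 1/m(x_6)\equiv3\eta .
\]
Thus, to first order, the branch points of $B_P$ are those of $B$, except that the image of $W$ has moved by $24\eta$. The constant $24$ is non-zero in $k$.

\subsection{Growth of subvarieties}

Let $Y\ne\cX$ be a non-empty irreducible closed subset of $\cX$. Let $Y^+$ be the closure of $t(s^{-1}Y)$ and $Y^-$ the closure of $s(t^{-1}Y)$. They are irreducible by Lemma~\ref{lem:st}. We prove that both have larger dimension than $Y$.

Let $N$ and $N^+$ be the reduced closed subsets of $M_{0,6}$ formed by the ordered branch points of the curves in $Y$ and $Y^+$. They have pure dimensions $\dim Y$ and $\dim Y^+$. By Section~\ref{sec:weier}, every point of $N$ lies in $N^+$, and the Zariski tangent space to $N^+$ at this point contains the six vectors obtained by moving one branch point. These vectors span the tangent space of $M_{0,6}$. If $\dim Y^+\le\dim Y$, then $N$ contains a component of $N^+$, hence a smooth point of $N^+$. This forces $\dim Y=3$, a contradiction.

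If $\dim Y^-\le\dim Y$, the inclusion $t^{-1}Y\subset s^{-1}Y^-$ of irreducible closed sets is an equality, and $\dim Y^-=\dim Y$. Then $(Y^-)^+\subset Y$, against what we have just proved.

\begin{lemma}\label{lem:grow}
If $Y\neq\cX$ is irreducible, closed and non-empty, then $\dim Y^+>\dim Y$ and $\dim Y^->\dim Y$.
\end{lemma}

\section{Chains of resolvents}\label{sec:chains}

By Lemma~\ref{lem:grow}, three steps lead from any point of $\cX$ to a dense subset. To find chains over a finite field we also need an irreducibility statement. It comes from the fact that no cover of $\cX$ is preserved by the correspondence. We work over $k$ in Sections~\ref{sec:covers} and~\ref{sec:pres}.

\subsection{Covers of the moduli space}\label{sec:covers}

Let $\cY\to\cX$ be a connected finite \'etale cover. Let $\cY_\cM\to\cM$ be the finite \'etale cover whose fiber at $f$ consists of a level structure on $y^2=f$ and a point of $\cY$ above the resulting point of $\cX$. We assume that
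\begin{equation}\label{eq:inertia}
\text{the inertia groups of $\cY_\cM\to\cM$ along $\Sigma$ have order dividing $3$,}
\end{equation}
and we prove that $\cY=\cX$.

\subsubsection{Characteristic zero}
We may assume that $k=\mathbb C$. The fundamental group of $\cX$ is the kernel of the surjection from the mapping class group $\Mod_2$ to $\Sp_4(\FF_3)$. A loop around $\Sigma$ gives a non-separating Dehn twist. By \eqref{eq:inertia}, the action of $\Mod_2$ on $\Mod_2/\pi_1(\cY)$ factors through the quotient $G$ of $\Mod_2$ by the cubes of these twists. So it suffices to know that $G=\Sp_4(\FF_3)$.

This group was studied by Humphries \cite{Hum}. Here is a short argument; see \cite{FM} for the facts about $\Mod_2$. The group $\Mod_2$ is generated by a chain of twists $\tau_1,\dots,\tau_5$, and $(\tau_1\tau_2\tau_3)^4=\tau_5^2$. So $G$ is generated by $\tau_1,\dots,\tau_4$. It is thus a quotient of the braid group on five strands modulo the cubes of the standard generators. By Coxeter \cite{Cox}, the latter group has order $155520=3\cdot\#\Sp_4(\FF_3)$. Its abelianization is $\ZZ/3$, while that of $\Mod_2$ is $\ZZ/10$. So $G$ is a proper quotient, and $G=\Sp_4(\FF_3)$.

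\subsubsection{Tameness}
Assume now that $k$ has characteristic $p\geq5$, and set $\cY'=\cY\times_\cX\cX'$. We show that $\cY'\to M_{0,6}$ is tame along the boundary of $\overline M_{0,6}$.

A boundary divisor corresponds to the collision of two or three of the six points. In the affine space of ordered roots, the blow-up of the corresponding diagonal maps smoothly to $\overline M_{0,6}$ at the generic point of its exceptional divisor, and this divisor dominates the boundary divisor. Over the space of ordered roots, the pull-back of $\cY_\cM$ maps onto that of $\cY'$. So it suffices to prove that the local monodromy groups of $\cY_\cM$ have order prime to $p$ at the generic sextic with a double root and at the generic sextic with a triple root. The first case is \eqref{eq:inertia}.

In the second case, the completed strict local ring of $\Aff^6$ is $\kappa[[a,b]]$, with $\kappa$ separably closed, and $\Sigma$ has equation $4a^3+27b^2=0$. Set
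\[
a=-3(u^4+8uv^3),\qquad b=2(u^6-20u^3v^3-8v^6).
\]
These forms are coprime, so $\kappa[[u,v]]$ is finite of degree $24$ over $\kappa[[a,b]]$. One checks that
\[
4a^3+27b^2=-6912\,v^3(u^3-v^3)^3 .
\]
By \eqref{eq:inertia} and Abhyankar's lemma, the normalized pull-back of $\cY_\cM$ to $\kappa[[u,v]]$ is unramified in codimension one. By purity it is split. So the local monodromy group has order dividing $24$, which is prime to $p$.

\subsubsection{Lifting}
Let $W(k)$ be the ring of Witt vectors. The scheme $\overline M_{0,6}$ is smooth and proper over $W(k)$, and its boundary is a relative divisor with normal crossings. We apply Grothendieck's specialization theorem \cite[XIII]{SGA}, \cite[Appendix]{LO}. It says that reduction is an equivalence between finite \'etale covers of $M_{0,6}$ over $W(k)$ and tame covers over $k$, and that a connected tame cover lifts to a cover with geometrically connected generic fiber.

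So $\cY'$ lifts, together with its action of $S_6$ and its map to $\cX'$. Dividing by $S_6$ gives a finite \'etale cover of $\cX$ over $W(k)$ that lifts $\cY$. Its geometric generic fiber is connected, because $S_6$ permutes the components of $\cY'$ transitively.

Consider the associated cover of $\cM$ over $W(k)$, near a smooth point of $\Sigma$ in the special fiber. By Abhyankar's lemma \cite[XIII.5]{SGA}, it is \'etale locally a disjoint union of Kummer covers of degrees prime to $p$ along $\Sigma$. So the ramification indices are the same in both fibers, and \eqref{eq:inertia} holds in characteristic zero. The cover therefore has degree one.

\begin{lemma}\label{lem:simply}
A connected finite \'etale cover of $\cX$ that satisfies \eqref{eq:inertia} has degree one.
\end{lemma}

\subsection{Covers preserved by the correspondence}\label{sec:pres}

Let $K_1$ and $K_2$ be finite separable extensions of $k(\cX)$, and suppose that
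\begin{equation}\label{eq:pres}
K_1\otimes_{k(\cX),s}k(\cR)\simeq K_2\otimes_{k(\cX),t}k(\cR)\quad\text{over }k(\cR).
\end{equation}
Let $\cY_i$ be the normalization of $\cX$ in $K_i$, and $Y_i\subset\cX$ its branch locus. Normalization commutes with smooth base change. So Lemma~\ref{lem:st} gives $s^*\cY_1\simeq t^*\cY_2$ and $s^{-1}Y_1=t^{-1}Y_2$. If $Y_1$ is not empty, then $\dim Y_1=\dim Y_2$. A component $Y$ of $Y_1$ of maximal dimension then satisfies $Y^+\subset Y_2$, which contradicts Lemma~\ref{lem:grow}. So both covers are \'etale.

The pull-back of $(\cY_2)_\cM$ by $\Phi$ is isomorphic to the cover of $\Phi^{-1}(\cM)$ defined in the same way by $\cY_1$ and the curves $B_F$. These curves are smooth for all $F\in\cF$, so this cover extends to an \'etale cover of $\cF$. In particular it splits in the formal neighborhood of $F_0$. We restrict to $u_7=u_8=0$ in Lemma~\ref{lem:Phi}. We see that $(\cY_2)_\cM$ splits near $\Phi(F_0)$ after extracting cube roots of the equations of the three branches of $\Sigma$. So $\cY_2$ satisfies \eqref{eq:inertia}, and Lemma~\ref{lem:simply} applies.

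\begin{lemma}\label{lem:pres}
If \eqref{eq:pres} holds, then $K_1=K_2=k(\cX)$.
\end{lemma}

\subsection{Irreducibility}

Let $\cW_n$ be the scheme of \emph{chains} $(r_1,\dots,r_n)\in\cR^n$ with $t(r_i)=s(r_{i+1})$. Such a chain starts at $s(r_1)$ and ends at $t(r_n)$. For $b,c\in\cX(k)$, we write $\cW_n(b,\cdot)$, $\cW_n(\cdot,c)$ and $\cW_n(b,c)$ for the chains with prescribed start, end, or both. By Lemma~\ref{lem:st} the first two varieties are smooth and irreducible. By Lemma~\ref{lem:grow} their free endpoint is dense in $\cX$ when $n\geq3$.

Fix $b$, and let $n\geq3$. View $k(\cX)$ inside the function field of $\cW_n(b,\cdot)$ by means of the end of the chain. Let $K_n$ be its separable closure there, and let $d_n=[K_n:k(\cX)]$. The generic fiber of $\cW_n(b,\cdot)\to\cX$ is geometrically irreducible exactly when $d_n=1$.

We have $\cW_{n+1}(b,\cdot)=\cW_n(b,\cdot)\times_{\cX,s}\cR$, and $k(\cR)$ is a regular extension of $k(\cX)$ through both $s$ and $t$. So the separable closure of $k(\cR)$ in the function field of $\cW_{n+1}(b,\cdot)$ is $K_n\otimes_sk(\cR)$, and it contains the field $K_{n+1}\otimes_tk(\cR)$. Hence $d_{n+1}\le d_n$. By Lemma~\ref{lem:pres}, equality holds only if $d_n=1$. So $d_n=1$ for all large $n$.

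Now regard $\cX$ as a scheme over $\ZZ[1/6,\zeta]$. The points $b$ for which $d_n=1$ form a constructible subset \cite[9.7.7 and 9.5.3]{EGA}. These subsets increase with $n$. They cover $\cX$, since $k$ was arbitrary. The constructible topology is compact, so one of them is all of $\cX$. We fix an odd $n$ with this property.

The map $\cW_{n+3}(b,c)\to\cW_3(\cdot,c)$ that keeps the last three steps is the base change of $\cW_n(b,\cdot)\to\cX$ by a dominant map. So its generic fiber is irreducible. We set $\nu=n+3$.

\begin{lemma}\label{lem:irr}
There is an even integer $\nu$ such that, for every $k$ and all $b,c\in\cX(k)$, exactly one irreducible component of $\cW_\nu(b,c)$ dominates $\cW_3(\cdot,c)$.
\end{lemma}

\subsection{Chains over a finite field}

Let $B$ and $C$ be curves of genus~2 over $\FF_q$, and suppose that there is a symplectic isomorphism of Galois modules between $V=J_B[3]$ and $J_C[3]$. Replacing $\FF_3^4$ by $V$ in the moduli problems gives forms $\cX_V$ and $\cR_V$ of $\cX$ and $\cR$ over $\FF_q$. The curves $B$ and $C$ define points $b,c\in\cX_V(\FF_q)$.

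Let $V'$ be $V$ with the same pairing, and with Frobenius multiplied by $q\bmod3\in\{\pm1\}$. By Lemma~\ref{lem:theta}, the maps $t:\cR_V\to\cX_{V'}$ and $t:\cR_{V'}\to\cX_V$ are defined over $\FF_q$. Since $\nu$ is even, we obtain $\FF_q$-structures on $\cW_\nu(b,c)$, on $\cW_3(\cdot,c)$, and on the map between them. The component singled out in Lemma~\ref{lem:irr} is then stable under Frobenius. We apply Lemma~\ref{lem:LW} to $\cW_\nu\to\cX\times\cX$ and find a rational point on it. The moduli spaces are fine, so this point is a chain of curves and points defined over $\FF_q$. With Section~\ref{sec:cardan}, this proves the following.

\begin{theorem}\label{th:chain}
There are absolute constants $\nu$ and $q_0$ with the following property. Let $q\ge q_0$ be a prime power prime to $6$. Let $B$ and $C$ be genus~2 curves over $\FF_q$ such that $J_B[3]$ and $J_C[3]$ are isomorphic as symplectic Galois modules. Then there are curves $B=B_0,B_1,\dots,B_\nu=C$ over $\FF_q$ such that each $B_{i+1}$ is the resolvent of $B_i$ at a good $\FF_q$-point. In particular, if $3\in S$ and $C$ has a dyadic $S$-parameterization, then so does $B$.
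\end{theorem}

\section{Parameterizations by 3-radicals}\label{sec:three}

Let $B/\FF_q$ be a curve of genus~2 satisfying \eqref{cond}. Let $V=J_B[3]$, and let $g$ be the Frobenius acting on $V$. It multiplies the pairing by $q$. We look for a curve $C$ with a dyadic $\{3\}$-parameterization and with $J_C[3]\simeq V$. In each of the two cases below, $C$ comes from a rational point on an absolutely irreducible variety. Over $\bar\FF_q$ this variety depends only on the characteristic, and it is a component of a fiber of a fixed scheme over $\ZZ[1/6]$. So Lemma~\ref{lem:LW} applies when $q$ exceeds an absolute constant.

\subsection{A rational eigenvalue}

Suppose that $g$ has an eigenvector $v\in V$. Choose $d\in\FF_q^*$ whose quadratic character is the eigenvalue. We use the classical description of $3$-torsion points as differences of a square and a cube; see \cite{Elkies} and \cite[\S4.4]{CL}.

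Let $U$ be the variety of triples $(m_2,m_3,\lambda)$, where $m_i$ is a binary form of degree $i$, $\lambda\ne0$, and $f=m_3^2-\lambda m_2^3$ is separable. It is smooth of dimension $8$. Let $C$ be the curve $dy^2=f$, and $\Omega$ a canonical divisor on it. The forms $m_2$ and $m_3$ are coprime. So the section $\sqrt d\,y+m_3$ of $3\Omega$ has divisor $3D$, where $D=P_1+P_2$ lies above the roots of $m_2$ and is not canonical. The class $\omega$ of $D-\Omega$ has order~$3$.

Conversely, over $\bar\FF_q$, a class of order $3$ on $dy^2=f$ is $D-\Omega$ for a unique effective $D$. A section of $3\Omega$ with divisor $3D$ must involve $y$, for otherwise $D$ would be stable under $\sigma$ and the class would have order~$2$. So the class determines $m_3$ and $\lambda m_2^3$. The triples that give it form a copy of $\mathbb G_m$.

Let $U_1\to U$ be the finite \'etale cover of symplectic isomorphisms $V\to J_C[3]$ that send $v$ to $\omega$. It is defined over $\FF_q$, because Frobenius multiplies $v$ and $\sqrt d$ by the same sign. It has pure dimension $8$. It maps, with fibers $\mathbb G_m$, onto the irreducible $7$-dimensional space of sextics with level structure. So $U_1$ is absolutely irreducible.

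The function $\disc(m_2)$ vanishes to order one along a non-empty divisor of $U$, for instance at the triples with $f=x^6-\lambda$, $m_2=1$ and $m_3=x^3$. So the double cover of $U_1$ defined by $\sqrt{d\cdot\disc(m_2)}$ is absolutely irreducible too. We remove from it the proper closed subset where $C$ has a geometric automorphism of order $3$, and we take a rational point.

We obtain a curve $C/\FF_q$ with $J_C[3]\simeq V$ and with $m_2$ split over $\FF_q(\sqrt d)$. If $d$ is a square, $P_1$ and $P_2$ are rational. Otherwise Frobenius exchanges $P_1$ and $\sigma(P_2)$. In both cases the pair $\{P_1,\sigma(P_2)\}$ is rational, and the difference of its two points is $\omega$. The pencil spanned by $3P_1$ and $3\sigma(P_2)$ is then a map of degree $3$ from $C$ to a conic over $\FF_q$. It is not geometrically cyclic. It has two points of total ramification, hence at most four simple branch points. So its resolvent has genus at most~$1$. By Lemma~\ref{lem:g1} and Section~\ref{sec:cardan}, $C$ has a dyadic $\{3\}$-parameterization.

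\subsection{A square characteristic polynomial}

Suppose that $\chi_B\equiv h^2\pmod3$, where $h=T^2-a_0T+q$ is irreducible modulo $3$.

We first find a totally isotropic plane $\Lambda\subset V$ stable under $g$. If $h(g)=0$, the quadratic form $v\mapsto e_B(v,gv)$ in four variables has a non-zero zero $v$, and we take the span of $v$ and $gv$. If $h(g)\neq0$, its kernel and its image are the same plane. This plane is isotropic, because the adjoint of $h(g)$ is $h(qg^{-1})=qg^{-2}h(g)$. In both cases $g$ has determinant $q$ on $\Lambda$. So $\Lambda$ carries a Galois equivariant non-degenerate alternating pairing $e'$ with values in $\mu_3$.

For $a\neq\pm2$ consider the curves
\[
C_a:\ y^2=(x^2-4)(x^3-3x-a),\qquad E_a:\ Y^2=(X^2-4)(X-a),
\]
and the map $C_a\to E_a$ given by $X=x^3-3x$ and $Y=(x^2-1)y$. This family goes back to Hermite. The discriminant of $x^3-3x-X$, multiplied by $-3$, is $81(X^2-4)$. So the function field of the resolvent is generated by $\sqrt{X^2-4}$ and $\sqrt{X-a}$, and has genus~$1$. Hence $C_a$ has a dyadic $\{3\}$-parameterization for every $a\in\FF_q-\{\pm2\}$.

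The map $C_a\to E_a$ is ramified and has degree $3$. So pull-back embeds $E_a[3]$ in $J_{C_a}[3]$ as a totally isotropic plane. Consider the cover of the $a$-line formed by the symplectic isomorphisms $V\to J_{C_a}[3]$ that send $\Lambda$ to $E_a[3]$ and $e'$ to the Weil pairing of $E_a$. It is defined over $\FF_q$. Geometrically it is a torsor under
\[
G=\Sym^2\Lambda\rtimes\SL(\Lambda)\subset\Sp(V).
\]
We prove that the geometric monodromy group $G_0\subset G$ is all of $G$.

The inertia at $a=2$ acts on $E_a[3]$ with order $3$. A proper subgroup of $\SL_2(\FF_3)$ of order divisible by $3$ fixes a line. But the $j$-invariant of $E_a$ has degree $6$ in $a$, so it cannot factor through the map $X_0(3)\to X(1)$ of degree $4$. Hence $G_0$ maps onto $\SL(\Lambda)$.

Near $a=\infty$, put $a=r^{-6}$, $x=x_1/r^2$ and $y=y_1/r^5$. The equation of $C_a$ becomes
\[
y_1^2=(x_1^2-4r^4)(x_1^3-3r^4x_1-1).
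\]
The special fiber has one node, of local equation $uv=r^4$. So $G_0$ contains a non-trivial transvection. As it preserves $\Lambda=\Lambda^\perp$, its direction $w$ lies in $\Lambda$. It is thus the element $\pm w^2$ of $\Sym^2\Lambda$. Its conjugates under $\SL(\Lambda)$ span $\Sym^2\Lambda$, so $G_0=G$.

The cover is therefore absolutely irreducible. A rational point on it gives an $a\in\FF_q$ with $J_{C_a}[3]\simeq V$.

\subsection{The density of target curves}

By the two previous subsections and Theorem~\ref{th:chain}, every curve satisfying \eqref{cond} can be parameterized by $3$-radicals when $q$ is large. It remains to count these curves.

The family of all separable sextics has geometric monodromy $\Sp_4(\FF_3)$, by Section~\ref{sec:level}. By the Chebotarev theorem, the Frobenius classes in this family are equidistributed among the symplectic similitudes of multiplier $q$, with an error $O(q^{-1/2})$ whose constant is absolute \cite[Chapter 9]{KS}; see also \cite{CFHS}. Curves with more than two automorphisms form a proportion $O(1/q)$. So the same holds for isomorphism classes of curves.

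The characteristic polynomial of such a similitude is $T^2Q(T+q/T)$, where $Q$ is one of the nine monic quadratics over $\FF_3$. If $q\equiv1\pmod3$, condition \eqref{cond} fails exactly when $Q$ is irreducible. If $q\equiv2\pmod3$, it fails exactly when $Q$ is irreducible or has the two roots $1$ and $-1$.

We count the similitudes with a given characteristic polynomial using two theorems of Steinberg \cite[\S\S8, 15]{St}. First, the centralizer in $\Sp_4$ of a semisimple similitude is connected. By Lang's theorem, the semisimple similitudes with given multiplier and characteristic polynomial therefore form one class under $\Sp_4(\FF_3)$. Let $Z\subset\Sp_4(\FF_3)$ be the centralizer of one of them, say $g_s$. Second, the number $u$ of unipotent elements in $Z$ is the square of the $3$-part of $\#Z$. By the Jordan decomposition, the proportion we want is $u/\#Z$. The group $Z$ is read off from the algebra $\FF_3[g_s]$ and its adjoint involution $g_s\mapsto qg_s^{-1}$. For the polynomials that fail \eqref{cond}, we find the following.
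\[
\begin{array}{c|l|l|c|c}
q\bmod3&\text{polynomial}&\FF_3[g_s]\text{ and its involution}&\#Z&u/\#Z\\\hline
1&T^4+1&\FF_9\times\FF_9,\ \text{factors exchanged}&8&1/8\\
1&T^4+T^2+1\pm(T^3+T)&\FF_{81},\ \text{non-trivial}&10&1/10\text{ each}\\\hline
2&T^4+1&\FF_9\times\FF_9,\ \text{non-trivial on each}&16&1/16\\
2&(T^2+1)^2&\FF_9,\ \text{trivial, so }Z=\SL_2(\FF_9)&720&9/80\\
2&T^4+1\pm(T^3-T)&\FF_{81},\ \text{non-trivial}&10&1/10\text{ each}
\end{array}
\]
The totals are $1/8+1/5=13/40$ and $1/16+9/80+1/5=3/8$.

\begin{theorem}\label{th:three}
There is an absolute constant $q_0$ such that, for every prime power $q\ge q_0$ prime to $6$, every genus~2 curve over $\FF_q$ satisfying \eqref{cond} can be parameterized by $3$-radicals. The proportion of all genus~2 curves over $\FF_q$ that satisfy \eqref{cond} is
\[
\frac{27}{40}+O(q^{-1/2})\quad\text{if }q\equiv1\pmod3,\qquad\quad
\frac58+O(q^{-1/2})\quad\text{if }q\equiv2\pmod3.
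\]
\end{theorem}

When $q\equiv2\pmod 3$, each of these curves has a deterministic encoding, by \cite[\S2.5]{CL}.

\subsection{The range of the Tartaglia--Cardan construction}\label{sec:range}

We define \emph{reachable} curves over $\FF_q$ inductively. Curves of genus at most $1$ are reachable. A curve $B$ of genus~2 is reachable if it has a map $B\to E$ of degree $3$ that is radical or has a reachable resolvent. We have proved that \eqref{cond} implies reachability for large $q$. We check the converse, for every $q$ prime to $6$.

If $E$ has genus~$1$, then $E[3]$ is a totally isotropic plane in $J_B[3]$, and $\chi_B\equiv\chi_E^2\pmod3$. Suppose that $E$ has genus~$0$, and let $r\le4$ be the number of points of total ramification. Their differences are classes of order $3$.
\begin{itemize}
\item If $r=0$, the map is not radical and its resolvent has genus~$3$. This case does not occur.
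\item If $r=1$, the resolvent $C$ has genus~2 and $\chi_B(T)\equiv\chi_C(\pm T)\pmod 3$, by Lemma~\ref{lem:theta}. We conclude by induction.
\item If $r=2$ or $3$, Frobenius acts on the span of the differences through an element of $S_3$, so it has an eigenvalue $\pm1$.
\item If $r=4$, the map is geometrically cyclic, so it must be radical. The valuations of the radicand at the branch points are $1,1,2,2$ modulo $3$. So Frobenius preserves a pair of these points, and has an eigenvalue $\pm1$.
\end{itemize}

\begin{lemma}\label{lem:range}
For $q\geq q_0$ prime to $6$, a genus~2 curve over $\FF_q$ is reachable if and only if it satisfies \eqref{cond}.
\end{lemma}

\section{Parameterizations by 3-radicals and 5-radicals}\label{sec:five}

In this section the characteristic is prime to $30$. We give a one-parameter family of curves, parameterized by $\{3,5\}$-radicals, in which every symplectic $3$-torsion module occurs.

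\subsection{A family of curves}

Let $c\in\FF_q$ be different from $0$, $4$ and $-4$. Consider the curve
\[
Z_c:\ U+U^{-1}+V+V^{-1}=c.
\]
It is the double cover of the $V$-line branched at the four distinct roots of $V^2-(c\pm2)V+1$, so it has genus~$1$. It has a point where $U$ and $V$ have valuations $(1,1)$, and another where they have valuations $(1,-1)$. So $U$ and $V$ are independent modulo fifth powers, even over $\bar\FF_q$. The equations $u^5=U$ and $v^5=V$ thus define an absolutely integral curve $A_c$, and $A_c\to Z_c$ is $\{5\}$-multiradical.

Set $X=u+u^{-1}$, $Y=v+v^{-1}$, $x=X+Y$ and $w=XY$. Since $u^5+u^{-5}=X^5-5X^3+5X$, the equation of $A_c$ becomes
\[
5xw^2+(15x-5x^3)w+x^5-5x^3+5x-c=0.
\]
The function $x$ is not constant: otherwise $w$, and then $u$ and $v$, would be constant, or else $x=0$ and $c=0$. With $y=10xw+15x-5x^3$ we get the curve
\[
C'_c:\ y^2=5x\bigl(x(x^2-5)^2+4c\bigr).
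\]
The polynomial $x(x^2-5)^2$ has the simple critical points $\pm\sqrt5$ and $\pm1$, with critical values $0$ and $\pm16$. So $C'_c$ has genus~2. Its function field is $\FF_q(x,w)$. We recover $\FF_q(u,v)$ from it by solving quadratic equations for $X$, $u$ and $v$ in turn. So the degree of $A_c\to C'_c$ is a power of $2$. By Lemmas~\ref{lem:lift} and~\ref{lem:g1}, the curve $C'_c$ has a dyadic $\{3,5\}$-parameterization.

\subsection{Monodromy}

Let $G\subset\Sp_4(\FF_3)$ be the geometric monodromy group of $J_{C'_c}[3]$ over the $c$-line. We prove that $G=\Sp_4(\FF_3)$.

At $c=-4$ the sextic has a single double root, at $x=1$, and the node has local equation $uv=c+4$. So $G$ contains a transvection.

Near $c=\infty$, put $c=r^{-5}$, $x=x_1/r$ and $y=y_1/r^3$. The equation becomes
\[
y_1^2=5x_1\bigl(x_1(x_1^2-5r^2)^2+4\bigr),
\]
which has good reduction at $r=0$. The inertia at $c=\infty$ acts on the special fiber through the automorphisms $(x_1,y_1)\mapsto(\zeta_5x_1,\zeta_5^3y_1)$ with $\zeta_5\in\mu_5$. Automorphisms of a curve of genus~2 act faithfully on the $3$-torsion. So $G$ contains an element of order $5$. This element acts irreducibly on $\FF_3^4$, because $3$ has order $4$ modulo $5$.

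Let $G_0$ be the normal subgroup of $G$ generated by its transvections. By Clifford's theorem, $\FF_3^4$ is a semisimple $G_0$-module. It has at most four isotypic components, so the element of order $5$ fixes each of them, and there is only one. A transvection minus the identity has rank one, so the multiplicity is one and $G_0$ is irreducible. By a theorem of McLaughlin \cite{McL}, an irreducible subgroup of $\SL_n(\FF_3)$ generated by transvections is $\SL_n(\FF_3)$ or a symplectic group $\Sp_n(\FF_3)$. Hence $G=\Sp_4(\FF_3)$.

\subsection{Reaching every curve}

Let $B/\FF_q$ be any curve of genus~2. The symplectic isomorphisms $J_B[3]\to J_{C'_c}[3]$ form a cover of the $c$-line minus $\{0,\pm4\}$, defined over $\FF_q$. We have just seen that it is absolutely irreducible. By Lemma~\ref{lem:LW} it has a rational point when $q$ exceeds an absolute constant. We apply Theorem~\ref{th:chain} to $B$ and to the corresponding curve $C'_c$. The resulting parameterization uses one cube root at most for $Z_c$, two fifth roots for $A_c$, and $\nu$ cube roots for the chain.

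\begin{theorem}\label{th:all}
There is an absolute constant $q_0$ such that, for every prime power $q\ge q_0$ prime to $30$, every curve of genus~2 over $\FF_q$ can be parameterized by $\{3,5\}$-radicals. Two fifth roots and a bounded number of cube roots suffice.
\end{theorem}

In particular, if $q\geq q_0$ is prime to $30$ and $q-1$ is prime to $15$, then every genus~2 curve over $\FF_q$ has a deterministic encoding.

\subsection{Questions}

The main question we leave open is whether cube roots alone parameterize every genus~2 curve over a large finite field. By Theorem~\ref{th:chain}, it would be enough to find one curve with a dyadic $\{3\}$-parameterization for each conjugacy class whose polynomial appears in the table above. By Lemma~\ref{lem:range}, this needs a construction that goes beyond triple covers among curves of genus at most~2. We have also made no attempt to compute $\nu$ and $q_0$, or to find the chains efficiently.

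\begin{thebibliography}{99}

\bibitem{CFHS} W.~Castryck, A.~Folsom, H.~Hubrechts and A.~V. Sutherland, The probability that the number of points on the Jacobian of a genus 2 curve is prime, arXiv:1101.4792.

\bibitem{CL} J.-M. Couveignes and R.~Lercier, The geometry of some parameterizations and encodings, arXiv:1310.1013.

\bibitem{Cox} H.~S.~M. Coxeter, Factor groups of the braid group, in \emph{Proc. Fourth Canadian Math. Congress (Banff, 1957)}, Univ. of Toronto Press, 1959, 95--122.

\bibitem{Del} P.~Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem{DM} P.~Deligne and D.~Mumford, The irreducibility of the space of curves of given genus, \emph{Publ. Math. IH\'ES} 36 (1969), 75--109.

\bibitem{Elkies} N.~D. Elkies, The identification of three moduli spaces, arXiv:math/9905195.

\bibitem{FJ} M.~Fadavi and D.~Jao, Elligator Prime in genus two: injective encodings to hyperelliptic curves and their Jacobians, arXiv:2612.33992.

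\bibitem{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Univ. Press, 2012.

\bibitem{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, \emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Hum} S.~P. Humphries, Normal closures of powers of Dehn twists in mapping class groups, \emph{Glasgow Math. J.} 34 (1992), 313--317.

\bibitem{Icart} T.~Icart, How to hash into elliptic curves, in \emph{CRYPTO 2009}, Lecture Notes in Comput. Sci. 5677, Springer, 303--316.

\bibitem{KLR} J.-G. Kammerer, R.~Lercier and G.~Renault, Encoding points on hyperelliptic curves over finite fields in deterministic polynomial time, in \emph{Pairing 2010}; arXiv:1005.1454.

\bibitem{KS} N.~M. Katz and P.~Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, Amer. Math. Soc., 1999.

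\bibitem{Kollar} J.~Koll\'ar, Fundamental groups of rationally connected varieties, \emph{Michigan Math. J.} 48 (2000), 359--368.

\bibitem{KSz} J.~Koll\'ar and E.~Szab\'o, Rationally connected varieties over finite fields, \emph{Duke Math. J.} 120 (2003), 251--267.

\bibitem{LO} M.~Lieblich and M.~Olsson, Generators and relations for the \'etale fundamental group, \emph{Pure Appl. Math. Q.} 6 (2010), 209--243.

\bibitem{McL} J.~McLaughlin, Some groups generated by transvections, \emph{Arch. Math.} 18 (1967), 364--368.

\bibitem{Milne} J.~S. Milne, Jacobian varieties, in \emph{Arithmetic Geometry}, Springer, 1986, 167--212.

\bibitem{Spencer} H.~Spencer, Wild conductor exponents of curves, arXiv:2409.12688.

\bibitem{St} R.~Steinberg, \emph{Endomorphisms of Linear Algebraic Groups}, Mem. Amer. Math. Soc. 80, 1968.

\end{thebibliography}

\end{document}
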